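# A short proof of the atomic decomposition of Musielak–Orlicz Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ky's theorem $H^\varphi=H^{\varphi,q,s}_{\rm at}$ for every growth function and every admissible triplet, including $q=\infty$. We put a tent over each maximal dyadic cube of each level set of a maximal function, make these tents disjoint, and integrate Calderón's reproducing formula over the pieces. One elementary lemma shows that the results are bounded atoms. The construction applies directly to any distribution in $H^\varphi$. It needs no Whitney covering, partition of unity, Calderón–Zygmund decomposition, square function, vector-valued maximal inequality or density argument.

## 1. The theorem

We use the definitions of Ky [K]. A *growth function* $\varphi:\mathbb R^n\times[0,\infty)\to[0,\infty)$ is locally integrable in $x$ and nondecreasing in $t$. It vanishes exactly when $t=0$ and tends to $\infty$ as $t\to\infty$. It also has the following properties, with constants independent of $x$ and $t$.

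- *Upper type 1:* $\varphi(x,\tau t)\le C\tau\,\varphi(x,t)$ for $\tau\ge1$.
- *Lower type $p$, for some $p>0$:* $\varphi(x,\tau t)\le C\tau^p\varphi(x,t)$ for $0<\tau\le1$.
- *Condition $\mathbb A_r$, for some $1<r<\infty$:* for every ball $B$ and every $w=\varphi(\cdot,t)$ with $t>0$,
$$\int_Bw\cdot\Big(\int_Bw^{-1/(r-1)}\Big)^{r-1}\le C|B|^r .$$

Let $i(\varphi)\le1$ be the supremum of these $p$, let $q(\varphi)$ be the infimum of these $r$, and put
$$m=\lfloor n(q(\varphi)/i(\varphi)-1)\rfloor,\qquad \varphi(E,t)=\int_E\varphi(x,t)\,dx .$$
A triplet $(\varphi,q,s)$ is *admissible* if $q(\varphi)<q\le\infty$ and $s\ge m$ is an integer.

Write $\theta_t(x)=t^{-n}\theta(x/t)$. Let $\mathcal S_m$ be the set of Schwartz functions $\theta$ with $|\partial^\alpha\theta(x)|\le(1+|x|)^{-(m+2)(n+1)}$ for $|\alpha|\le m+1$. For $f\in\mathcal S'$ set
$$f^*(x)=\sup_{\theta\in\mathcal S_m}\ \sup_{|y-x|<t}|f*\theta_t(y)|,\qquad
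\|f\|_{H^\varphi}=\inf\Big\{\lambda>0:\int\varphi\big(x,f^*(x)/\lambda\big)\,dx\le1\Big\}.$$
The space $H^\varphi$ consists of the $f$ for which this is finite.

For $b$ vanishing a.e. outside a ball $B$, put $\|b\|_{L^\infty_\varphi(B)}=\|b\|_\infty$ and
$$\|b\|_{L^q_\varphi(B)}=\sup_{t>0}\Big(\frac1{\varphi(B,t)}\int|b(x)|^q\varphi(x,t)\,dx\Big)^{1/q}\qquad(q<\infty).$$
By Hölder's inequality, this norm is nondecreasing in $q$. Call $b$ a *$(q,s)$-atom on $B$* if the norm is finite and $\int bP=0$ for all $P$ in $\mathcal P_s$, the real polynomials of degree at most $s$. We do not normalize atoms, so ours are exactly the scalar multiples of Ky's $(\varphi,q,s)$-atoms.

The space $H^{\varphi,q,s}_{\rm at}$ consists of the sums $f=\sum_jb_j$, convergent in $\mathcal S'$, where $b_j$ is a $(q,s)$-atom on $B_j$ and $\sum_j\varphi(B_j,\|b_j\|_{L^q_\varphi(B_j)})<\infty$. Its quasi-norm is the infimum, over all such representations, of
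$$\Lambda_q(\{b_j\})=\inf\Big\{\lambda>0:\sum_j\varphi\big(B_j,\|b_j\|_{L^q_\varphi(B_j)}/\lambda\big)\le1\Big\}.$$

**Theorem** (Ky [K, Theorems 1.1 and 3.1]). *If $(\varphi,q,s)$ is admissible, then $H^\varphi=H^{\varphi,q,s}_{\rm at}$ with equivalent quasi-norms. More precisely, the following hold with $C=C(n,\varphi,q,s)$.*

**(a)** *If $f=\sum_jb_j$ in $\mathcal S'$, where $b_j$ is a $(q,s)$-atom on $B_j$, then for all $\lambda>0$*
$$\int\varphi(x,f^*/\lambda)\,dx\le C\sum_j\varphi\big(B_j,\|b_j\|_{L^q_\varphi(B_j)}/\lambda\big).$$

**(b)** *Every $f\in H^\varphi$ is the sum in $\mathcal S'$ of $(\infty,s)$-atoms $b_j$ on balls $B_j$ such that for all $\lambda>0$*
$$\sum_j\varphi\big(B_j,\|b_j\|_\infty/\lambda\big)\le C\int\varphi(x,f^*/\lambda)\,dx .$$

The first assertion follows from (a) and (b). Indeed, $\|b\|_{L^q_\varphi(B)}\le\|b\|_\infty$, and by the lower type property the factor $C$ is absorbed on multiplying $\lambda$ by a constant.

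## 2. Earlier proofs, and what is new

The case $\varphi=t^p$ is due to Coifman [Co] and Latter [L]. The weighted case is due to García-Cuerva [G] and Strömberg–Torchinsky [ST]. The difficult half is (b), and there are two main approaches.

**Calderón–Zygmund decompositions.** This is Ky's approach; see also the monograph [YLK]. It uses Whitney coverings, smooth partitions of unity and two families of polynomial projections. Four lemmas about these objects are imported from earlier work, mainly [FS]. The construction is first made on a subspace, whose density is proved with the weighted vector-valued maximal inequality. The abstract theory of [SHYY] also rests on this construction and on a vector-valued maximal inequality.

**Reproducing formulas.** Calderón [C] obtained atoms by cutting a reproducing integral over $\mathbb R^{n+1}_+$ into pieces. Wilson [W] gave a very short argument of this kind for unweighted $H^p$ with $L^2$ atoms. A tent space approach to $H^\varphi$, through the area function, is in [HYY]. The simplest earlier routes to *bounded* atoms that I know are these.

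- Dekel, Kerkyacharian, Kyriazis and Petrushev [DKKP] treat unweighted $H^p$. They cut the half-space into layers between the tents over consecutive level sets. They then cut each layer by means of a Whitney covering. Boundedness takes three successive lemmas with case distinctions, and convergence needs further estimates.
- Song and Yan [SY1, SY2] treat Hardy spaces associated with operators, decomposing $f\in L^2$. In [SY2] the pieces have the form
$$(\widehat O_k\setminus\widehat O_{k+1})\cap\Big(\mathcal R(B_i)\setminus\bigcup_{j<i}\mathcal R(B_j)\Big),$$
with tents $\widehat O_k$ over level sets and cones $\mathcal R(B_i)$ over Whitney balls. Yang and Yang [YY] use a similar decomposition for Musielak–Orlicz spaces associated with operators, defined by completion from $L^2$.

I take the general plan from Calderón. Identity (8) below is the continuous form of the identity in [DKKP]. Using slanted boundaries, so that all but a bounded range of scales either vanish or telescope, is an idea found in [DKKP, SY1, SY2].

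**What is new** is the proof, which makes three simplifications.

1. *One cut replaces two.* There are no layers and no Whitney balls. We order the tents over the maximal dyadic cubes of all levels and remove from each tent its predecessors. Neighbouring cubes may have unrelated sizes, and their dilates may overlap without bound.
2. *One boundary replaces four.* We estimate the integral over the complement of an arbitrary union of tents (Lemma 2). Each truncated atom is exactly the difference of two such integrals.
3. *Convergence comes from the easy half.* The estimate behind (a) dominates the truncated series term by term. We therefore need no dense subspace, completeness theorem or $L^2$ theory.

Apart from basic real and functional analysis, we quote only Muckenhoupt's theorem [M], and only in its scalar form. If $1<r<\infty$, $w\in A_r$ and $M$ is the Hardy–Littlewood maximal operator, then
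$$\int(Mg)^rw\le C\int|g|^rw,$$
where $C$ depends only on $n$, $r$ and a bound for the $A_r$ constant of $w$. No result of [K] is used.

## 3. Elementary properties of $\varphi$

Since $n+m+1>nq(\varphi)/i(\varphi)$, we can fix $0<p<i(\varphi)$ and $q(\varphi)<r<q$ with
$$(n+m+1)p>nr. \tag{1}$$
Then $\varphi$ has lower type $p$ and satisfies $\mathbb A_r$. The two type conditions give
$$\varphi(x,\tau t)\le C\max(\tau^p,\tau)\,\varphi(x,t)\qquad(\tau,t\ge0). \tag{2}$$
By (2), $\varphi(x,t)$ is comparable to $\int_0^t\varphi(x,\tau)\,d\tau/\tau$. So, as in [K], we may assume that $\varphi$ is continuous in $t$. This settles all questions of measurability. We put $\varphi(x,\infty)=\infty$.

For $w=\varphi(\cdot,t)$ with $t>0$, Hölder's inequality and $\mathbb A_r$ give
$$\Big(\frac1{|B|}\int_B|g|\Big)^r\le\frac C{w(B)}\int_B|g|^rw. \tag{3}$$
Taking $g=\chi_E$, where $E\subset B$ has positive measure, we get
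$$\varphi(B,t)\le C\,(|B|/|E|)^r\,\varphi(E,t). \tag{4}$$
It follows that
$$\varphi(\mathbb R^n,t)=\infty\qquad(t>0). \tag{5}$$
Otherwise, (4) with $B=B(0,2R)$, $E=B\setminus B(0,R)$ and $R\to\infty$ would give $\varphi(\mathbb R^n,t)=0$.

## 4. Proof of (a)

This half is the standard argument. We also record a consequence, (7), for use in (b).

**Lemma 1.** *Let $b$ be a $(q,s)$-atom on $B$ with $\|b\|_{L^q_\varphi(B)}\le A$. Then*
$$\int\varphi(x,b^*)\,dx\le C\varphi(B,A). \tag{6}$$
*For each $g\in\mathcal S$ there is a constant $C_g$, independent of $b$, $B$ and $A$, such that*
$$\min(1,|\langle b,g\rangle|)\le C_g\,\varphi(B,A). \tag{7}$$

*Proof.* Assume $A>0$, and write $B=B(c,\rho)$ and $w=\varphi(\cdot,A)$. Then $\int|b|^rw\le A^rw(B)$, so $\|b\|_1\le CA|B|$ by (3).

For $\theta\in\mathcal S_m$, $|y-x|<t$ and $|\alpha|\le m+1$, we have
$$|\partial_z^\alpha[\theta_t(y-z)]|\le Ct^{-n-|\alpha|}(1+|x-z|/t)^{-n-m-1}.$$
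The case $\alpha=0$ gives $b^*\le CMb$. By (2), (4) and Muckenhoupt's theorem,
$$\int_{2B}\varphi(x,b^*)\,dx\le C\int_{2B}\big(1+(Mb/A)^r\big)w\le Cw(B).$$

If $|\alpha|=m+1$, $x\notin2B$ and $z\in B$, the derivative above is at most $C|x-c|^{-n-m-1}$. Subtracting from $\theta_t(y-\cdot)$ its Taylor polynomial of degree $m$ at $c$, we obtain
$$b^*(x)\le CA\,(\rho/|x-c|)^{n+m+1}\qquad(x\notin2B).$$
Hence, by (2), (4) and (1),
$$\int_{(2B)^c}\varphi(x,b^*)\,dx\le C\sum_{j\ge1}2^{-j(n+m+1)p}\,w(2^{j+1}B)\le Cw(B).$$
This proves (6).

Let $\check g(x)=g(-x)$ and choose $c_g\in(0,1]$ with $c_g\check g\in\mathcal S_m$. Put $\tau=c_g\min(1,|\langle b,g\rangle|)$. Since $\langle b,g\rangle=b*\check g(0)$, we have $b^*\ge\tau$ on $B_0=B(0,1)$. By upper type 1 and (6),
$$\tau\,\varphi(B_0,1)\le C\varphi(B_0,\tau)\le C\varphi(B,A),$$
which is (7). ∎

If $T=\sum t_j$ is a finite sum of positive numbers, upper type 1 gives $(t_j/T)\varphi(x,T)\le C\varphi(x,t_j)$. Summing over $j$ gives $\varphi(x,\sum t_j)\le C\sum\varphi(x,t_j)$, and this extends to infinite sums by continuity.

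If $f=\sum b_j$ in $\mathcal S'$, then $f^*\le\sum b_j^*$. So (a) follows from (6), applied to each $b_j/\lambda$. ∎

## 5. Proof of (b)

Fix $f\in H^\varphi$.

### Step 1. The reproducing identity

Choose $\eta\in C_c^\infty(B(0,1))$ with $\int P\eta=P(0)$ for all $P\in\mathcal P_s$. For example, take a nonzero $\omega\ge0$ in $C_c^\infty(B(0,1))$ and let $\eta=P_0\omega$, where $P_0\in\mathcal P_s$ represents evaluation at $0$ for the inner product $\int P_1P_2\,\omega$.

Put $\psi=2(n\eta+x\cdot\nabla\eta)$, so that $\psi_t=-2t\,\partial_t\eta_t$. Differentiating $\int P\eta_t=P(0)$ in $t$ shows that $\int P\psi_t=0$ for $P\in\mathcal P_s$. Define the smooth functions
$$F(y,t)=f*\eta_t(y),\qquad u_t(x)=f*\eta_t*\eta_t(x)=\int\eta_t(x-y)F(y,t)\,dy .$$
The product rule gives $-t\,\partial_tu_t=\psi_t*F(\cdot,t)$. Therefore
$$\int_{t_1}^{t_2}\!\!\int\psi_t(x-y)F(y,t)\,\frac{dy\,dt}t=u_{t_1}(x)-u_{t_2}(x)\qquad(0<t_1\le t_2<\infty). \tag{8}$$

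For $0<\varepsilon<1$ and a Borel set $E\subset\mathbb R^{n+1}_+$, put
$$\Pi_\varepsilon[E](x)=\int_\varepsilon^{1/\varepsilon}\!\!\int\chi_E(y,t)\,\psi_t(x-y)F(y,t)\,\frac{dy\,dt}t .$$
Only points with $|y-x|<t$ contribute. The integral of the absolute value is thus a locally bounded function of $x$, even when $E=\mathbb R^{n+1}_+$.

### Step 2. Cubes and tents

Let
$$N(z)=\sup_{|y-z|<3t}|F(y,t)|,\qquad \Omega_k=\{N>2^k\}\quad(k\in\mathbb Z).$$
Since $\eta_t=(\eta_{1/3})_{3t}$, we have $N\le Cf^*$. So $I=\int\varphi(x,N)\,dx$ is finite, by (2).

To a half-open dyadic cube $Q$, with centre $c_Q$ and diameter $d_Q$, attach the ball and the tent
$$B_Q=B(c_Q,4d_Q),\qquad T_Q=\{(y,t)\in\mathbb R^{n+1}_+:\ |y-c_Q|+2t<4d_Q\}.$$
Note that $(y,t)\in T_Q$ implies $B(y,t)\subset B_Q$. By (4),
$$\varphi(B_Q,2^k)\le C\varphi(Q,2^k)\le CI\qquad\text{if }Q\subset\Omega_k. \tag{9}$$

Along an infinite increasing chain of dyadic cubes, the balls $B_Q$ exhaust $\mathbb R^n$. By (5) and (9), $\Omega_k$ contains no such chain. Thus every dyadic cube in $\Omega_k$ lies in a maximal one. Let $\mathcal Q_k$ be the family of these maximal cubes, which are pairwise disjoint. They have the following property.

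> **(∗)** If $|F(y,t)|>2^k$ and $|x-y|<t$, then $x$ lies in some $Q\in\mathcal Q_k$ with $d_Q\ge t$.

Indeed, the dyadic cube containing $x$ with diameter in $[t,2t)$ lies in $B(y,3t)$, and $B(y,3t)\subset\Omega_k$.

### Step 3. The main estimate

Put $K=\|\psi\|_1\log3+2\|\eta\|_1$.

**Lemma 2.** *Let $\mathcal F$ be any family of dyadic cubes with $\mathcal F\supset\mathcal Q_k$, and let $W=\bigcup_{Q\in\mathcal F}T_Q$. Then $|\Pi_\varepsilon[W^c](x)|\le K2^k$ for all $x$ and $\varepsilon$.*

*Proof.* Fix $x$ and let
$$h=\sup_{Q\in\mathcal F}\,(4d_Q-|x-c_Q|)_+\in[0,\infty],$$
with $h=0$ if $\mathcal F$ is empty. For $|y-x|<t$ we have three facts.

1. *If $t<h/3$, then $(y,t)\in W$.* Some $Q\in\mathcal F$ satisfies $4d_Q>|x-c_Q|+3t>|y-c_Q|+2t$.
2. *If $t\ge h$, then $(y,t)\notin W$.* Every $Q\in\mathcal F$ satisfies $4d_Q\le|x-c_Q|+t<|y-c_Q|+2t$.
3. *If $t\ge h/3$, then $|F(y,t)|\le2^k$.* Otherwise the cube given by (∗) yields $h\ge4d_Q-d_Q/2>3t$.

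By fact 1, the scales $t<h/3$ contribute nothing to $\Pi_\varepsilon[W^c](x)$. By fact 3, the scales $h/3\le t<h$ contribute at most $2^k\|\psi\|_1\log3$ in absolute value.

The remaining scales, if any, form the interval $[a,1/\varepsilon]$ with $a=\max(h,\varepsilon)$. By fact 2 and (8), they contribute exactly $u_a(x)-u_{1/\varepsilon}(x)$. By fact 3, each of these two terms is at most $2^k\|\eta\|_1$ in absolute value. ∎

### Step 4. The atoms

List each $\mathcal Q_k$, in any order, as $Q_{k,1},Q_{k,2},\dots$ (the list may be finite or empty). Write $B_{k,i}$ and $T_{k,i}$ for the ball and tent of $Q_{k,i}$. Say that $(l,j)$ *precedes* $(k,i)$ if $l>k$, or if $l=k$ and $j<i$. Define
$$W_{k,i}=\bigcup_{(l,j)\text{ precedes }(k,i)}T_{l,j},\qquad E_{k,i}=T_{k,i}\setminus W_{k,i},\qquad b^\varepsilon_{k,i}=\Pi_\varepsilon[E_{k,i}].$$

Since $E_{k,i}\subset T_{k,i}$, the function $b^\varepsilon_{k,i}$ vanishes outside $B_{k,i}$. By Fubini's theorem it inherits the vanishing moments of $\psi$. Moreover,
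$$b^\varepsilon_{k,i}=\Pi_\varepsilon[W_{k,i}^c]-\Pi_\varepsilon[(W_{k,i}\cup T_{k,i})^c].$$
Both unions include all the tents of level $k+1$. Lemma 2 therefore shows that
$$b^\varepsilon_{k,i}\text{ is an }(\infty,s)\text{-atom on }B_{k,i},\qquad\|b^\varepsilon_{k,i}\|_\infty\le4K2^k. \tag{10}$$

By weak-\* compactness and a diagonal argument, there is a sequence $\varepsilon\to0$ along which every $b^\varepsilon_{k,i}$ converges weak-\* in $L^\infty$. The limits $b_{k,i}$ also satisfy (10).

Now use (2), (4) and the disjointness of the cubes in each $\mathcal Q_k$. For every $\lambda>0$,
$$\begin{aligned}
\sum_{k,i}\varphi\big(B_{k,i},4K2^k/\lambda\big)&\le C\sum_k\varphi(\Omega_k,2^k/\lambda)\\
&=C\int\sum_{k:\,2^k<N(x)}\varphi(x,2^k/\lambda)\,dx\ \le\ C\int\varphi(x,N/\lambda)\,dx .
\end{aligned}\tag{11}$$
The last step sums a geometric series, since $\varphi(x,2^k/\lambda)\le C(2^k/N)^p\varphi(x,N/\lambda)$ when $2^k<N<\infty$. As $N\le Cf^*$, this gives the inequality in (b).

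### Step 5. The atoms add up to $f$

The sets $E_{k,i}$ are pairwise disjoint, and they cover $\{F\ne0\}$. To see the latter, let $F(y,t)\ne0$. By (∗) with $x=y$, the point $(y,t)$ lies in some $T_{k,i}$. For every such $(k,i)$, (9) gives $\varphi(B(y,t),2^k)\le CI$, which bounds $k$ from above. Take the largest such $k$ and then the smallest $i$. Then $(y,t)\in E_{k,i}$.

Consequently, by (8) and the absolute convergence noted in Step 1,
$$\sum_{k,i}\langle b^\varepsilon_{k,i},g\rangle=\langle u_\varepsilon-u_{1/\varepsilon},g\rangle\qquad(g\in C_c^\infty). \tag{12}$$
Let $\varepsilon\to0$ along the chosen sequence.

*The right side tends to $\langle f,g\rangle$.* Since $\int\eta*\eta=1$, we have $u_\varepsilon\to f$ in $\mathcal S'$. Also $|u_t(x)|\le\|\eta\|_1N(z)$ whenever $|x-z|<2t$, and $\inf N=0$ because of (5) and $I<\infty$. Hence $u_t\to0$ uniformly on compact sets as $t\to\infty$.

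*The left side tends to $\sum\langle b_{k,i},g\rangle$.* For any $g\in\mathcal S$, (7) and (10) give
$$\min\big(1,|\langle b^\varepsilon_{k,i},g\rangle|\big)\le C_g\,\varphi(B_{k,i},4K2^k).$$
The numbers on the right do not depend on $\varepsilon$, and they are summable by (11). All but finitely many are less than $1$, and these bound $|\langle b^\varepsilon_{k,i},g\rangle|$ itself. Dominated convergence applies.

The same bound shows that $\sum\langle b_{k,i},g\rangle$ converges absolutely for every $g\in\mathcal S$. By the Banach–Steinhaus theorem, $\sum b_{k,i}$ converges in $\mathcal S'$, in any order. Its sum agrees with $f$ on $C_c^\infty$, so it equals $f$. This proves (b), and with it the Theorem. ∎

## 6. A by-product: finite decompositions

Ky's finite decomposition theorem [K, Theorem 3.4] is the basis of his boundedness criterion for sublinear operators. His proof uses the details of the Calderón–Zygmund construction. Our truncated atoms give it directly.

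Ky's *uniformly locally dominated convergence condition* is the following. For a compact set $S$ of positive measure, put
$$\|g\|_S=\sup_{t>0}\frac1{\varphi(S,t)}\int_S|g(x)|\varphi(x,t)\,dx.$$

> **(D)** If $g_\nu\to g$ a.e. and $|g_\nu|\le G$ with $\|G\|_S<\infty$, then $\|g_\nu-g\|_S\to0$.

**Corollary.** *Let $(\varphi,q,s)$ be admissible and let $f$ be a finite sum of $(q,s)$-atoms. Suppose that $f$ is continuous, or that $q<\infty$ and (D) holds. Then $f$ is a finite sum of $(q,s)$-atoms $b_j$, continuous if $f$ is, with $\Lambda_q(\{b_j\})\le C\|f\|_{H^\varphi}$.*

*Proof.* Assume $\|f\|_{H^\varphi}=1$, so that $I\le C$. Call $\varphi(B,\|b\|_{L^q_\varphi(B)})$ the *cost* of an atom $b$ on $B$. By (2), it suffices to find a finite decomposition of total cost at most $C$.

The function $f$ is itself a $(q,s)$-atom on some ball $B=B(0,R)$ with $R\ge2$. For any finite set $J$ of indices, (12) gives
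$$f=\sum_{(k,i)\in J}b^\varepsilon_{k,i}+(f-u_\varepsilon)+u_{1/\varepsilon}+\sum_{(k,i)\notin J}b^\varepsilon_{k,i}.$$
The first sum consists of continuous atoms of total cost at most $C$, by (10) and (11). We show that each of the other three terms is a single atom whose cost can be made at most $1$.

The function $f-u_\varepsilon$ has vanishing moments and vanishes outside $2B$. Its norm in $L^q_\varphi(2B)$ tends to $0$. If $f$ is continuous, this follows from uniform convergence. Otherwise apply (D) to $|f-u_\varepsilon|^q$, which tends to $0$ a.e. and is at most $G=C(Mf)^q$. Muckenhoupt's theorem gives $\|G\|_{\overline{2B}}<\infty$.

For $t\ge R$, the function $u_t$ is a smooth atom on $B(0,3t)$, and Taylor's formula gives $\|u_t\|_\infty\le C_ft^{-n-m-1}$. By (2) and (4) its cost is at most $C_ft^{nr-(n+m+1)p}$, which tends to $0$ by (1).

Fix $\varepsilon$ so small that these two costs are at most $1$. On the strip $\varepsilon\le t\le1/\varepsilon$, the function $F$ is bounded and has bounded support. So all the $b^\varepsilon_{k,i}$ vanish outside one fixed ball, and
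$$\sum_{k,i}\|b^\varepsilon_{k,i}\|_\infty\le\varepsilon^{-n}\|\psi\|_\infty\int_\varepsilon^{1/\varepsilon}\!\!\int|F(y,t)|\,\frac{dy\,dt}t<\infty .$$
For $J$ large, the last term is therefore a continuous atom on that ball, of cost at most $1$. ∎
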